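\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb R^{d\times N\times N}_s}
\newcommand{\cF}{\mathcal F}
\newcommand{\LN}{\mathcal L^N}
\newcommand{\HN}{\mathcal H^{N-1}}
\newcommand{\e}{\varepsilon}

\title[A short proof of an integral representation in $BH$]
{A short proof of the integral representation for a relaxed optimal design
problem in $BH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Barroso and Zappale on the relaxation
of a two-component energy with linear growth in the second gradient and a
perimeter penalisation.

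The bulk, Cantor and jump terms are all obtained from the fact that, around
almost every point, local changes can save only a negligible amount of relaxed
energy. For the first two terms this is combined with an elementary covering
estimate, which shows that a fixed fraction of the energy stored on a small set
of small perimeter can be saved.

\noindent 2020 AMS subject classifications: 49J45, 49Q20.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Energies depending on second derivatives describe non-simple materials of grade
two \cite{Tou}. When their growth is linear, as in plasticity, the natural
setting is the space $BH$ of fields with bounded hessian \cite{D}. In optimal
design, the distribution of two such materials is a further unknown, and fine
mixtures are ruled out by charging for the area of the interface, following
Ambrosio and Buttazzo \cite{AB} and Kohn and Lin \cite{KL}. Under linear growth,
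the relaxation of problems of this kind was studied in $BV$ by Carita and
Zappale \cite{CZ}, in $BD$ by Barroso, Matias and Zappale \cite{BMZ}, and in
$BH$ by Barroso and Zappale \cite{BZ}. This note gives a simpler proof of the
main theorem of \cite{BZ}.

Let $\Omega\subset\R^N$ be a bounded open set with Lipschitz boundary, and let
$W_0,W_1$ be continuous functions on the space $\Sym$ of $d$-tuples of symmetric
$N\times N$ matrices such that, for some $\alpha,\beta>0$,
\begin{equation}\label{growth}
\alpha|\xi|\le W_i(\xi)\le\beta(1+|\xi|),\qquad \xi\in\Sym,\quad i=0,1.
\end{equation}
Put $f(q,\xi):=qW_1(\xi)+(1-q)W_0(\xi)$. For an open set $A$, write
\[
X_0(A):=BV(A;\{0,1\})\times W^{2,1}(A;\R^d),\qquad
X(A):=BV(A;\{0,1\})\times BH(A;\R^d).
\]
Convergence of pairs is always meant in $L^1\times W^{1,1}$. The energy, defined
on $X_0(A)$, and its relaxation, defined on $X(A)$, are
\begin{align*}
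F(\chi,u;A)&:=\int_A f(\chi,\nabla^2u)\,dx+|D\chi|(A),\\
\cF(\chi,u;A)&:=\inf\Big\{\liminf_{n\to\infty}F(\chi_n,u_n;A):
X_0(A)\ni(\chi_n,u_n)\to(\chi,u)\Big\}.
\end{align*}
For Lipschitz $A$, the associated Dirichlet functional is
\[
m(\chi,u;A):=\inf\big\{\cF(\theta,v;A):(\theta,v)\in X(\Omega),\
\theta=\chi\text{ on }\partial A,\ \operatorname{supp}(v-u)\Subset A\big\},
\]
where the condition on $\theta$ refers to inner traces. Given $a,b\in\{0,1\}$,
$\nu\in\mathbb S^{N-1}$ and $C,D\in\R^{d\times N}$ with $C-D=p\otimes\nu$ for
some $p\in\R^d$, set
\[
(\chi_{a,b,\nu},u_{C,D,\nu})(x):=
\begin{cases}(a,Cx)&\text{if }x\cdot\nu\ge0,\\
(b,Dx)&\text{if }x\cdot\nu<0.\end{cases}
\]
The remaining notation is explained in Section \ref{prelim}.

\begin{Theorem}[{\cite[Theorem 1.1]{BZ}}]\label{main}
Let $W_0,W_1$ be continuous and satisfy \eqref{growth}. For every
$(\chi,u)\in X(\Omega)$ and every open set $A\subset\Omega$,
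\begin{align*}
\cF(\chi,u;A)&=\int_A Q^2f(\chi,\nabla^2u)\,dx\\
&\quad+\int_{A\cap(S_\chi\cup S_{\nabla u})}
g\big(\chi^+,\chi^-,(\nabla u)^+,(\nabla u)^-,\nu\big)\,d\HN\\
&\quad+\int_A(Q^2f)^\infty
\Big(\chi,\frac{dD^c(\nabla u)}{d|D^c(\nabla u)|}\Big)\,d|D^c(\nabla u)|.
\end{align*}
Here $Q^2f(q,\cdot)$ is the $2$-quasiconvex envelope of $f(q,\cdot)$,
$(Q^2f)^\infty(q,\cdot)$ is the recession function of this envelope, and
\begin{equation}\label{gdef}
g(a,b,C,D,\nu):=\limsup_{\rho\to0^+}
\frac{m(\chi_{a,b,\nu},u_{C,D,\nu};Q_\nu(0,\rho))}{\rho^{N-1}}.
\end{equation}
\end{Theorem}

The argument in \cite{BZ} first replaces $f$ by $Q^2f$, using the theory of
$\mathcal A$-quasiconvexity. Separate blow-up arguments for the lower and upper
bounds then compare the bulk and Cantor terms with those of a single material,
which were computed by Hagerty \cite{H}. The jump term is found by adapting the
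global method for relaxation \cite{BFM,FHP}.

The delicate point is the comparison with a single material, because
$\nabla^2u_n$ may concentrate on the small set $\{\chi_n\ne\chi\}$, where the
cheaper component may be present. In the proof of \cite[Proposition 4.1]{BZ} the
perimeter is discarded, and this error is treated with Chacon's biting lemma.
Remark \ref{example} shows that the error cannot be controlled without the
perimeter, so this step has to be replaced.

Our proof is built on one quantity: the relaxed energy $e(U)$ that can be saved
by changing $(\chi,u)$ inside an open set $U$. Lower semi-continuity makes $e$
negligible on small balls around almost every point (Lemma \ref{nosaving}). This
has two consequences.
\begin{itemize}
\item Away from the jumps, recovery sequences carry a negligible amount of bulk
energy in the wrong component, since otherwise a fixed fraction of it could be
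saved (Proposition \ref{saving}). Hence the density of the wrong component does
not matter, and we may take $W_0=W_1$. This gives both bounds for the bulk and
Cantor terms at once.
\item At a jump point, exchanging $(\chi,u)$ with its blow-up across a thin frame
gives the density \eqref{gdef}.
\end{itemize}
No reduction to quasiconvex densities is needed. We also dispense with the
auxiliary set functions $m^\delta,m^*$ of the global method, the continuity of
$m$ with respect to the domain, extension theorems in $BH$ and the continuity of
traces. Beyond standard facts on measures and on $BV$ and $BH$ fields, the only
result we quote is the single-material theorem of \cite{H}, which involves no
field $\chi$ and is also an input of \cite{BZ}.

Several ideas are borrowed. Lemma \ref{nosaving} is a weak form of the central
observation of Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM}, and the exchange
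at jump points follows \cite{BFM,FHP,BZ}. The proof of Proposition \ref{saving}
combines De Giorgi's choice of a good layer, the choice of a level by the coarea
formula as in Fonseca and M\"uller \cite{FM}, and the stopping radius used in the
standard proof of Gustin's boxing inequality \cite{G}. Modifying a field on balls
that cover a small singular set is also a known device in fracture mechanics, see
for instance \cite{CCS}.

Section \ref{prelim} lists the results that are taken for granted, Section
\ref{aux} contains the auxiliary statements, and Theorem \ref{main} is proved in
Section \ref{mainsec}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We may assume that $\alpha\le1\le\beta$. The letter $c$ denotes constants
depending only on $N,d,\alpha,\beta$. We write $|E|$ for $\LN(E)$, $B_\rho(x)$
for an open ball, and $kB$ for the ball concentric with $B$ and $k$ times as
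large. By $Q_\nu(x,\rho)$ we mean an open cube of centre $x$ and side $\rho$ with
a face normal to $\nu$. To a pair $z=(\chi,u)$ we associate the measure
\[
\lambda_z:=\LN+|D\chi|+|D^2u|.
\]
Vitali's covering lemma is used in its elementary form: any family of balls with
bounded radii has a countable disjoint subfamily $\{B^j\}$ such that the balls
$5B^j$ cover the union of the family.

\subsection{BV fields and sets of finite perimeter}

Our reference is \cite{AFP}. The perimeter of $E$ in $A$ is denoted by $P(E;A)$.
We use the coarea formula $|Dh|(A)=\int_\R P(\{h>t\};A)\,dt$, and Poincar\'e's
inequality $\int|h|\,dx\le c\rho\int|Dh|$ on balls and cubes of size $\rho$, for
$h$ with zero mean or compact support. We write the relative isoperimetric
inequality in a ball $B$ as
\begin{equation}\label{iso}
|E\cap B|\le c\,|E\cap B|^{1/N}P(E;B)\qquad\text{if }|E\cap B|\le|B|/2,
\end{equation}
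a form which is valid for $N=1$ as well.

For a $BV$ field $h$, we denote by $S_h$ the approximate discontinuity set, by
$h^\pm$ the one-sided limits relative to the normal $\nu$, and by $D^sh$ and
$D^ch$ the singular and Cantor parts of $Dh$. Outside $S_h$, the field is
identified with its approximate limit.

\subsection{BH fields}

A field $u\in W^{1,1}(A;\R^d)$ belongs to $BH(A;\R^d)$ when $\nabla u$ is of
bounded variation, and $\nabla^2u$ is the density of $D^2u=D(\nabla u)$ with
respect to $\LN$. For any open set $A$ and $u\in BH(A;\R^d)$ there are smooth
fields $u_n$ with
\begin{equation}\label{smooth}
u_n\to u\text{ in }W^{1,1}(A;\R^d),\qquad \int_A|\nabla^2u_n|\,dx\to|D^2u|(A),
\end{equation}
see \cite{D}. No regularity of $A$ is needed: as in \cite[Theorem 3.9]{AFP}, one
mollifies the pieces $\psi_ju$ given by a locally finite partition of unity,
noting that the terms $D^2(\psi_ju)-\psi_jD^2u$ are integrable functions with
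sum zero.

Let $z=(\chi,u)\in X(\Omega)$ and $J:=S_\chi\cup S_{\nabla u}$. We recall the
fine properties of the $BV$ field $(\chi,\nabla u)$. The measure
$\lambda_z\lfloor(\Omega\setminus J)$ vanishes on sets that are $\sigma$-finite
for $\HN$, and the points where $\lambda_z$ has positive upper
$(N-1)$-dimensional density form such a set
\cite[Proposition 3.92 and Theorem 2.56]{AFP}. Thus
\begin{equation}\label{diffuse}
\lambda_z(B_\rho(x))=o(\rho^{N-1})\qquad
\text{for $\lambda_z$ a.e. }x\in\Omega\setminus J.
\end{equation}
By \cite[Theorems 3.77 and 3.78]{AFP}, the set $J$ is countably rectifiable, with
normal $\nu$, and
\[
\lambda_z\lfloor J=\kappa\,\HN\lfloor J,\qquad
\kappa:=|\chi^+-\chi^-|+|(\nabla u)^+-(\nabla u)^-|>0.
\]
Moreover, at $\HN$ a.e. $x\in J$, with $\nu=\nu(x)$ and
$(a,b,C,D):=(\chi^+,\chi^-,(\nabla u)^+,(\nabla u)^-)(x)$,
\begin{equation}\label{blowup}
\int_{Q_\nu(0,\rho)}\big(|\chi(x+\cdot)-\chi_{a,b,\nu}|
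+|\nabla u(x+\cdot)-\nabla u_{C,D,\nu}|\big)\,d\LN=o(\rho^N),
\end{equation}
where $C-D$ has the form $p\otimes\nu$ because $D^2u$ is symmetric. Finally, if
$\mu$ is a finite non-negative measure with
$\mu\lfloor J=\gamma\,\HN\lfloor J$, then \cite[Theorems 2.56 and 2.83]{AFP} give
\begin{equation}\label{density}
\lim_{\rho\to0^+}\frac{\mu(Q_{\nu(x)}(x,\rho))}{\rho^{N-1}}=\gamma(x)\qquad
\text{for $\HN$ a.e. }x\in J.
\end{equation}

\subsection{Notions of quasiconvexity}

For a continuous function $W:\Sym\to[0,+\infty)$, the $2$-quasiconvex envelope
and the recession function are
\[
Q^2W(\xi):=\inf_{\phi\in C_c^\infty((0,1)^N;\R^d)}
\int_{(0,1)^N}W(\xi+\nabla^2\phi)\,dx,\qquad
W^\infty(\xi):=\limsup_{t\to+\infty}\frac{W(t\xi)}{t}.
\]
The next statement is the main theorem of \cite{H} for a coercive density that
does not depend on $x$.

\begin{Theorem}[Hagerty]\label{onephase}
Let $W$ be continuous and satisfy \eqref{growth}, let $A$ be a bounded Lipschitz
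open set, and let $u\in BH(A;\R^d)$. The infimum of
$\liminf_n\int_AW(\nabla^2u_n)\,dx$ over all sequences in $W^{2,1}(A;\R^d)$ that
converge to $u$ in $W^{1,1}$ equals
\[
\int_AQ^2W(\nabla^2u)\,dx+\int_A(Q^2W)^\infty
\Big(\frac{dD^s(\nabla u)}{d|D^s(\nabla u)|}\Big)\,d|D^s(\nabla u)|.
\]
\end{Theorem}

In \cite{H} the sequences converge in $L^1$ and are bounded in $W^{2,1}$. This
gives the same infimum, by coercivity and Rellich's theorem.

\section{Auxiliary results}\label{aux}

By its definition, $\cF(z;A)$ depends only on the restriction of $z=(\chi,u)$ to
$A$, and is invariant under translations and under the addition of constants to
$u$. Diagonalisation shows that $\cF(\cdot\,;A)$ is lower semi-continuous and
that the infimum is attained by some sequence, called a recovery sequence. From
\eqref{growth}, \eqref{smooth} and the lower semi-continuity of the total
variation,
\begin{equation}\label{bounds}
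\alpha\big(|D\chi|+|D^2u|\big)(A)\le\cF(z;A)\le\beta\lambda_z(A).
\end{equation}

\begin{Lemma}\label{glue}
Let $L$ be a bounded open set, let $z=(\chi,u)$ and $y=(\theta,v)$ belong to
$X(L)$, and let $\varphi\in C_c^\infty(\R^N;[0,1])$. Set
$w:=\varphi u+(1-\varphi)v$. There is $\eta\in BV(L;\{0,1\})$, equal to $\chi$
where $\varphi=1$, to $\theta$ where $\varphi=0$, and to one of the two at every
point, such that
\begin{equation}\label{glueest}
\begin{split}
\lambda_{(\eta,w)}(L)&\le\lambda_z(L)+\lambda_y(L)\\
&\quad+\int_L\Big(|\nabla\varphi|\big(|\chi-\theta|+2|\nabla u-\nabla v|\big)
+|\nabla^2\varphi|\,|u-v|\Big)\,dx.
\end{split}
\end{equation}
We denote the pair $(\eta,w)$ by $[z,y]_\varphi$.
\end{Lemma}

\begin{proof}
Let $h:=\varphi\chi+(1-\varphi)\theta$. The product rule gives
\begin{align}
|Dh|&\le|D\chi|+|D\theta|+|\nabla\varphi|\,|\chi-\theta|\,\LN,\nonumber\\
|D^2w|&\le|D^2u|+|D^2v|+\big(2|\nabla\varphi|\,|\nabla u-\nabla v|
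+|\nabla^2\varphi|\,|u-v|\big)\LN.\label{product}
\end{align}
By the coarea formula, $P(\{h>t\};L)\le|Dh|(L)$ for some $t\in(0,1)$. Take for
$\eta$ the characteristic function of $\{h>t\}$.
\end{proof}

\begin{Proposition}\label{measure}
For $z\in X(\Omega)$, the set function $\cF(z;\cdot)$ extends to a Borel measure
$\mu_z\le\beta\lambda_z$ on $\Omega$.
\end{Proposition}

\begin{proof}
We first show that, for open subsets $A'\Subset A$ and $U$ of $\Omega$,
\begin{equation}\label{subadd}
\cF(z;A'\cup U)\le\cF(z;A)+\cF(z;U).
\end{equation}
Let $z_n$ and $y_n$ be recovery sequences in $A$ and $U$. By \eqref{growth},
$\lambda_{z_n}(A)+\lambda_{y_n}(U)$ is bounded by some $\Lambda$. Fix open sets
$A'=A_0\Subset A_1\Subset\dots\Subset A_M\Subset A$ and cut-off functions
$\varphi_k\in C_c^\infty(A_k;[0,1])$ equal to $1$ near $\overline{A_{k-1}}$. For
each $n$, one of the disjoint layers
$L_k:=(U\cap A_k)\setminus\overline{A_{k-1}}$ satisfies
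$(\lambda_{z_n}+\lambda_{y_n})(L_k)\le\Lambda/M$. Define a pair in
$X_0(A'\cup U)$ as $z_n$ in $\overline{A_{k-1}}$, as $[z_n,y_n]_{\varphi_k}$ in
$L_k$, and as $y_n$ outside $A_k$. These pairs converge to $z$ and, by
\eqref{glueest}, their energy is at most
$F(z_n;A)+F(y_n;U)+\beta\Lambda/M+o(1)$. Letting $n\to\infty$ and then
$M\to\infty$ gives \eqref{subadd}.

If $K$ is compact and $K\subset A'\Subset A''\Subset A$, then \eqref{subadd} and
\eqref{bounds} yield $\cF(z;A)\le\cF(z;A'')+\beta\lambda_z(A\setminus K)$. Hence
the increasing set function $\cF(z;\cdot)$ is inner regular. Every
$V\Subset A\cup U$ lies in $A'\cup U$ for some $A'\Subset A$, so \eqref{subadd}
also gives subadditivity. Superadditivity on disjoint sets is immediate. These
are the hypotheses of the De Giorgi--Letta criterion \cite[Theorem 1.53]{AFP},
which provides $\mu_z$. The bound follows from \eqref{bounds}.
\end{proof}

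Fix $z\in X(\Omega)$. For an open set $U\subset\Omega$, define
\[
e(U):=\sup\big\{\mu_z(U)-\mu_y(U):y\in X(\Omega),\
y=z\text{ outside a compact subset of }U\big\}.
\]
For such $y$, the measures $\mu_y$ and $\mu_z$ agree outside the compact set, so
$\mu_z(U)-\mu_y(U)=\mu_z(\Omega)-\mu_y(\Omega)$. In particular $e$ is increasing.

\begin{Lemma}\label{nosaving}
For $\lambda_z$ a.e. $x\in\Omega$, we have
$e(B_\rho(x))=o\big(\lambda_z(B_{5\rho}(x))\big)$ as $\rho\to0^+$.
\end{Lemma}

\begin{proof}
Otherwise there are $\tau>0$ and a set of outer $\lambda_z$-measure $2\ell>0$,
each point of which is the centre of arbitrarily small balls $B$ with
$e(B)>\tau\lambda_z(5B)$. Given $r>0$, Vitali's lemma provides finitely many
disjoint such balls $B^j$, of radii less than $r$, with
$\sum_j\lambda_z(5B^j)\ge\ell$. Changing $z$ inside each of them, we obtain
$y_r\in X(\Omega)$ with
\[
\cF(y_r;\Omega)\le\cF(z;\Omega)-\tau\ell.
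\]
By \eqref{bounds}, $\lambda_{y_r}(\Omega)$ is bounded independently of $r$. Apply
Poincar\'e's inequality in each $B^j$ to the two components of $y_r-z$ and to the
gradient of the second one, all of which are compactly supported there. Summing
over $j$ gives $\|y_r-z\|_{L^1\times W^{1,1}}=O(r)$. As $r\to0^+$, this
contradicts lower semi-continuity.
\end{proof}

The next estimate concerns a single function, and uses nothing about $f$ except
\eqref{growth}.

\begin{Proposition}\label{saving}
There is $c_*=c_*(N,d,\alpha,\beta)>0$ and, for every $\e>0$, there is
$\delta=\delta(\e,N,d,\alpha,\beta)>0$ with the following property. Let $B$ be a
ball of radius $\rho$, let $(\theta,v)\in X_0(2B)$, and let $E\subset2B$ satisfy
\[
|E|\le\delta\rho^N,\qquad P(E;2B)\le\delta\rho^{N-1}.
\]
Then there is $\hat v\in W^{2,1}(2B;\R^d)$, equal to $v$ outside $\frac32B$, such
that the measure $\sigma:=(1+|\nabla^2v|)\LN$ satisfies
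\begin{equation}\label{savingest}
\sigma(E\cap B)\le c_*\int_{2B}
\big[f(\theta,\nabla^2v)-f(\theta,\nabla^2\hat v)\big]\,dx+\e\,\sigma(2B).
\end{equation}
\end{Proposition}

\begin{proof}
The rescaling $v\mapsto\rho^{-2}v(\rho\,\cdot)$ preserves the values of the
hessian, so we may assume that $B$ is the unit ball. Subtracting a linear map, we
may also assume that $\nabla v$ has zero mean in $2B$. Put
$s:=\sigma(2B)\ge|2B|$ and $h:=|\nabla v|$. Then $|\nabla h|\le|\nabla^2v|$ and
$\int_{2B}h\,dx\le cs$.

We use two parameters. The integer $M\ge2$ is fixed in Step 3 in terms of
$N,d,\alpha,\beta$. The number $K$ is then taken large, depending also on $\e$,
and $\delta:=K^{-3}$. Constants $c$ depend on neither parameter, while $c_M$ may
depend on $M$.

\smallskip
\emph{Step 1: choice of a level.}
By the coarea formula, $\int_{Ks}^{K^2s}P(\{h>t\};2B)\,dt\le s$. Hence there is
$t\in(Ks,K^2s)$ with $tP(\{h>t\};2B)\le s/\log K$. By Chebyshev's inequality and
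the choice of $\delta$, the set $S:=E\cup\{h>t\}$ satisfies
\begin{equation}\label{level}
|S|\le\frac cK,\qquad tP(S;2B)\le\frac{2s}{\log K}.
\end{equation}

\emph{Step 2: choice of the balls.}
For $x\in B$ and $0<r\le1$, consider the inequalities
\begin{equation}\label{stop}
\sigma(B_r(x))\le M^3tr^{N-1},\qquad |S\cap B_r(x)|\le M^{-3N}|B_r(x)|.
\end{equation}
Since $t>Ks$ and $|S|\le c/K$, for large $K$ we have $t\ge1$, and both
inequalities are strict whenever $r\ge1/10$. If $E$ has density one at $x$, the
second inequality fails for small $r$. All terms are continuous in $r$, so for
such $x$ there is $r_x\in(0,1/10)$ such that \eqref{stop} holds for all
$r\in[r_x,1]$, with at least one equality at $r=r_x$.

Vitali's lemma, applied to the balls $B_{2r_x}(x)$, gives balls
$B^j=B_{r_j}(x_j)$, with $r_j=r_{x_j}$, such that the $2B^j$ are disjoint and the
$10B^j$ cover almost all of $E\cap B$. Note that $2B^j\subset\frac32B$. Put
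$a_j:=tr_j^{N-1}$. By \eqref{stop}, $\sigma(10B^j)\le10^{N-1}M^3a_j$, so we can
retain finitely many of the balls in such a way that
\begin{equation}\label{cover}
\sigma(E\cap B)\le10^NM^3\sum_ja_j.
\end{equation}
If the first inequality in \eqref{stop} is an equality for $B^j$, then
$M^3a_j=\sigma(B^j)$. If the second one is, then $r_j^{N-1}\le c_MP(S;B^j)$ by
\eqref{iso}. In either case,
\begin{equation}\label{either}
M^3a_j\le\sigma(B^j)+c_M\,tP(S;B^j).
\end{equation}

\emph{Step 3: making $v$ constant in each ball.}
For $\tau\ge t$ we have $\{h>\tau\}\subset S$, so \eqref{stop} and \eqref{iso}
give $|\{h>\tau\}\cap2B^j|\le cM^{-3}r_jP(\{h>\tau\};2B^j)$. Integrating in
$\tau$ and using \eqref{stop} again,
\[
\int_{2B^j}|\nabla v|\,dx\le t|2B^j|+cM^{-3}r_j\,\sigma(2B^j)\le c\,r_ja_j.
\]
If $v_j$ is the mean of $v$ in $2B^j$, it follows that
$\int_{2B^j}|v-v_j|\,dx\le c\,r_j^2a_j$.

Divide $2B^j\setminus B^j$ into $M$ concentric shells of width $r_j/M$. One of
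them, $L_j$, satisfies $\sigma(L_j)\le\sigma(2B^j)/M\le cM^2a_j$. Let $U_j$ be
the ball bounded by its outer sphere, and choose
$\varphi\in C_c^\infty(U_j;[0,1])$ equal to $1$ in the ball bounded by its inner
sphere, with $|\nabla\varphi|\le cM/r_j$ and $|\nabla^2\varphi|\le cM^2/r_j^2$.
Set $\hat v:=\varphi v_j+(1-\varphi)v$ in $U_j$, and $\hat v:=v$ outside
$\bigcup_jU_j$. By \eqref{product} and the preceding bounds,
\[
\int_{U_j}|\nabla^2\hat v|\,dx=\int_{L_j}|\nabla^2\hat v|\,dx\le cM^2a_j.
\]
Also $|U_j|\le ca_j$, because $r_j\le1\le t$. Since $B^j\subset U_j$, we obtain
from \eqref{growth} and \eqref{either}
\begin{align*}
\int_{U_j}\big[f(\theta,\nabla^2v)-f(\theta,\nabla^2\hat v)\big]\,dx
&\ge\alpha\,\sigma(B^j)-c_0M^2a_j\\
&\ge(\alpha M-c_0)M^2a_j-c_M\,tP(S;B^j),
\end{align*}
where $c_0$ depends only on $N,d,\alpha,\beta$. Fix $M$ so that
$\alpha M-c_0\ge1$. Summing over $j$ and using \eqref{cover} and \eqref{level},
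we arrive at
\[
\sigma(E\cap B)\le10^NM\Big(\int_{2B}
\big[f(\theta,\nabla^2v)-f(\theta,\nabla^2\hat v)\big]\,dx
+\frac{2c_Ms}{\log K}\Big).
\]
For large $K$ this gives \eqref{savingest}, with $c_*:=10^NM$.
\end{proof}

\section{Proof of the main result}\label{mainsec}

Fix $z=(\chi,u)\in X(\Omega)$ and let $J=S_\chi\cup S_{\nabla u}$. The set
$\Omega$ is the disjoint union of $J$ and the two Borel sets
\[
\Omega_i:=\{x\in\Omega\setminus J:\chi\text{ has approximate limit $i$ at }x\},
\qquad i=0,1.
\]
We identify $\mu_z$ on each of them.

\subsection{The bulk and Cantor terms}

\begin{Proposition}\label{compare}
Let $i\in\{0,1\}$ and let $f'$ be a second density, satisfying the same
assumptions as $f$, with $f'(i,\cdot)=f(i,\cdot)$. Denote by $F'$ and $\mu'_z$
the corresponding energy and measure. Then
$\mu'_z\lfloor\Omega_i=\mu_z\lfloor\Omega_i$.
\end{Proposition}

\begin{proof}
Both measures are bounded by $\beta\lambda_z$, and the roles of $f$ and $f'$ can
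be exchanged. It therefore suffices to prove that
$d\mu'_z/d\lambda_z\le d\mu_z/d\lambda_z$ at $\lambda_z$ a.e. $x\in\Omega_i$. We
may assume that \eqref{diffuse} and the conclusion of Lemma \ref{nosaving} hold
at $x$ and, by Besicovitch's differentiation theorem, that both derivatives are
limits of quotients over the balls $B_\rho:=B_\rho(x)$.

Let $z_n=(\chi_n,u_n)$ be a recovery sequence for $\cF(z;\Omega)$. For open
$U\Subset\Omega$ we have
$\liminf_nF(z_n;\Omega\setminus\overline U)\ge\mu_z(\Omega\setminus\overline U)$,
and hence
\begin{equation}\label{upper}
\limsup_nF(z_n;U)\le\mu_z(\overline U).
\end{equation}
Fix $\e>0$ and take $\delta$ from Proposition \ref{saving}. Since $x\in\Omega_i$
and \eqref{diffuse} holds, all small $\rho$ satisfy $B_{10\rho}\Subset\Omega$ and
\[
|\{\chi\ne i\}\cap B_{2\rho}|<\delta\rho^N,\qquad
\mu_z(\overline{B_{2\rho}})<\delta\rho^{N-1}.
\]
The sets $E_n:=\{\chi_n\ne i\}\cap B_{2\rho}$ satisfy
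$P(E_n;B_{2\rho})\le F(z_n;B_{2\rho})$. Thus, by \eqref{upper}, Proposition
\ref{saving} applies to $z_n$ and $E_n$ for large $n$. With
$\sigma_n:=(1+|\nabla^2u_n|)\LN$, it gives $\hat u_n\in W^{2,1}(\Omega;\R^d)$,
equal to $u_n$ outside $B_{3\rho/2}$, such that
\begin{equation}\label{applied}
\sigma_n(E_n\cap B_\rho)\le c_*G_n+\e\,\sigma_n(B_{2\rho}),\qquad
G_n:=F(z_n;\Omega)-F(\chi_n,\hat u_n;\Omega).
\end{equation}
By \eqref{growth} and \eqref{upper},
$\limsup_n\sigma_n(B_{2\rho})\le c\lambda_z(B_{10\rho})$. In particular,
\eqref{applied} bounds $G_n$ from below, so that $\hat u_n-u_n$ is bounded in
$W^{2,1}_0(B_{2\rho};\R^d)$. By Rellich's theorem, along a subsequence realising
$\limsup_nG_n$, the pairs $(\chi_n,\hat u_n)$ converge to some $y\in X(\Omega)$
that equals $z$ outside $\overline{B_{3\rho/2}}$. Therefore
\[
\limsup_nG_n\le\mu_z(\Omega)-\mu_y(\Omega)\le e(B_{2\rho}).
\]

The densities $f(\chi_n,\cdot)$ and $f'(\chi_n,\cdot)$ agree in
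$B_{2\rho}\setminus E_n$, so for $r<\rho$
\[
F'(z_n;B_r)\le F(z_n;B_r)+\beta\,\sigma_n(E_n\cap B_\rho).
\]
We let $n\to\infty$, using \eqref{upper} and \eqref{applied}, and then
$r\to\rho^-$, to get
\[
\mu'_z(B_\rho)\le\mu_z(B_\rho)+c\,e(B_{2\rho})+c\,\e\,\lambda_z(B_{10\rho})
\]
for all small $\rho$. As $\e$ is arbitrary, Lemma \ref{nosaving} yields
\begin{equation}\label{almost}
\mu'_z(B_\rho)\le\mu_z(B_\rho)+o\big(\lambda_z(B_{10\rho})\big).
\end{equation}
Finally, $\lambda_z(B_{10\rho})\le10^{N+1}\lambda_z(B_\rho)$ along some sequence
$\rho\to0^+$. Otherwise iteration would give $\lambda_z(B_\rho)=O(\rho^{N+1})$,
which is impossible since $\lambda_z\ge\LN$. Dividing \eqref{almost} by
$\lambda_z(B_\rho)$ and passing to the limit along this sequence concludes the
proof.
\end{proof}

Now choose $f'(q,\xi):=W_i(\xi)$ for both values of $q$. Then $\chi$ and $u$ are
decoupled in $F'$. Since the perimeter is lower semi-continuous, for Lipschitz
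$A$ the value $\mu'_z(A)$ is the sum of $|D\chi|(A)$ and the expression in
Theorem \ref{onephase} with $W=W_i$. In particular this holds for all open boxes
in $\Omega$, and so it is an identity between measures. Restricting it to
$\Omega_i$ removes $|D\chi|$ and the jump part of $D^2u$. We apply Proposition
\ref{compare} and add the cases $i=0,1$. As $\LN$ and $|D^c(\nabla u)|$ vanish on
$J$, the result is
\begin{equation}\label{offJ}
\mu_z\lfloor(\Omega\setminus J)=Q^2f(\chi,\nabla^2u)\,\LN
+(Q^2f)^\infty\Big(\chi,\frac{dD^c(\nabla u)}{d|D^c(\nabla u)|}\Big)
|D^c(\nabla u)|.
\end{equation}

\begin{Remark}\label{example}
The perimeter is essential for the lower bound in \eqref{offJ}. Take
$\Omega=(0,1)^N$, $d=1$, $W_0(\xi)=|\xi|$, $W_1(\xi)=2|\xi|$, $\chi=1$ and
$u(x)=x_1^2/2$. Let $\chi_n$ vanish exactly where the fractional part of $nx_1$
is less than $1/n$, and define $u_n=u_n(x_1)$ by $u_n''=n(1-\chi_n)$ and
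$u_n(0)=u_n'(0)=0$. Then $(\chi_n,u_n)\to(\chi,u)$ and $\nabla^2u_n$ is bounded
in $L^1$, but on every cube $A\subset\Omega$
\[
\lim_n\int_Af(\chi_n,\nabla^2u_n)\,dx=|A|<2|A|=\int_AQ^2f(\chi,\nabla^2u)\,dx.
\]
This is consistent with Theorem \ref{main}, because $|D\chi_n|(A)\to\infty$.
\end{Remark}

\subsection{The jump term}

Since $\mu_z\le\beta\lambda_z$, we can write
$\mu_z\lfloor J=\gamma\,\HN\lfloor J$ for some Borel function $\gamma$.

\begin{Proposition}\label{jump}
We have $\gamma=g(\chi^+,\chi^-,(\nabla u)^+,(\nabla u)^-,\nu)$ at $\HN$ a.e.
point of $J$.
\end{Proposition}

\begin{proof}
As $\kappa>0$, the conclusion of Lemma \ref{nosaving} holds at $\HN$ a.e.
$x\in J$. Fix such a point at which \eqref{blowup} holds, and at which
\eqref{density} holds for both $\mu_z$ and $\lambda_z$. The Dirichlet problem in
\eqref{gdef} does not depend on the ambient domain, so we may translate $x$ to
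the origin. We write $\gamma,\kappa,\nu$ for the values at this point, and
$Q_\rho:=Q_\nu(0,\rho)$. Then
\begin{equation}\label{ecube}
e(Q_\rho)\le e(B_{N\rho}(0))=o\big(\lambda_z(B_{5N\rho}(0))\big)=o(\rho^{N-1}).
\end{equation}
Let $z_\rho:=(\chi_{a,b,\nu},u_{C,D,\nu}+k_\rho)$, where $k_\rho$ is the mean of
$u-u_{C,D,\nu}$ in $Q_\rho$. By \eqref{blowup} and Poincar\'e's inequality,
$\int_{Q_\rho}|u-u_{C,D,\nu}-k_\rho|\,dx=o(\rho^{N+1})$. For $r\le\rho$ we have
$\lambda_{z_\rho}(Q_r)=\kappa r^{N-1}+r^N$ and, since additive constants play no
role,
\[
m(z_\rho;Q_r)=m(\chi_{a,b,\nu},u_{C,D,\nu};Q_r)=:m(r).
\]

Fix $s\in(0,1)$ and let $R:=Q_\rho\setminus Q_{s\rho}$. Fix a function in
$C_c^\infty(Q_1;[0,1])$ equal to $1$ near $\overline{Q_s}$, and let $\varphi$ be
its rescaling to $Q_\rho$, so that $\nabla\varphi=O(\rho^{-1})$ and
$\nabla^2\varphi=O(\rho^{-2})$. Apply Lemma \ref{glue} in the interior of $R$ to
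form
\[
y_1:=[z,z_\rho]_\varphi,\qquad y_2:=[z_\rho,z]_\varphi.
\]
These extend to pairs in $X(\Omega)$: the pair $y_1$ equals $z$ near
$\overline{Q_{s\rho}}$ and $z_\rho$ outside $\operatorname{supp}\varphi$, and the
reverse holds for $y_2$. By \eqref{blowup} and the choice of $k_\rho$, the
integral in \eqref{glueest} is $o(\rho^{N-1})$. Hence, for $k=1,2$,
\begin{equation}\label{frame}
\lambda_{y_k}(R)\le\lambda_z(R)+\lambda_{z_\rho}(R)+o(\rho^{N-1})
=2\kappa(1-s^{N-1})\rho^{N-1}+o(\rho^{N-1}).
\end{equation}

The pair $y_1$ is admissible for $m(z_\rho;Q_\rho)$, so
\begin{equation}\label{one}
m(\rho)\le\mu_{y_1}(Q_\rho)\le\mu_z(Q_\rho)+\beta\lambda_{y_1}(R).
\end{equation}
Conversely, let $y$ be admissible for $m(z_\rho;Q_{s\rho})$, and redefine it as
$y_2$ outside $Q_{s\rho}$. Its second component agrees with that of $y_2$ near
$\partial Q_{s\rho}$, and its first component has the same inner and outer traces
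there as that of $y_2$. Thus $y\in X(\Omega)$ and
$\lambda_y(R)=\lambda_{y_2}(R)$, see \cite[Corollary 3.89]{AFP}. Since $y=z$
outside $\operatorname{supp}\varphi$,
\[
\mu_z(Q_\rho)-e(Q_\rho)\le\mu_y(Q_\rho)\le\cF(y;Q_{s\rho})+\beta\lambda_{y_2}(R).
\]
Taking the infimum over $y$,
\begin{equation}\label{two}
\mu_z(Q_\rho)\le m(s\rho)+\beta\lambda_{y_2}(R)+e(Q_\rho).
\end{equation}
Divide \eqref{one} and \eqref{two} by $\rho^{N-1}$ and take upper limits as
$\rho\to0^+$. With $g=g(a,b,C,D,\nu)$, it follows from \eqref{density},
\eqref{ecube} and \eqref{frame} that
\[
g\le\gamma+2\beta\kappa(1-s^{N-1}),\qquad
\gamma\le s^{N-1}g+2\beta\kappa(1-s^{N-1}).
\]
Letting $s\to1^-$ gives $\gamma=g$.
\end{proof}

Since $\cF(z;A)=\mu_z(A\setminus J)+\mu_z(A\cap J)$ for every open
$A\subset\Omega$, formula \eqref{offJ} and Proposition \ref{jump} prove Theorem
\ref{main}.\qed

\end{document}
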